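\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newcommand{\Ex}{\mathbb{E}}

\title{Fixed-Delay Reliability of a Channel\\ with Noisy Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Data produced in real time must be delivered by a deadline, and perfect feedback greatly reduces the probability of missing it. In this paper the feedback link is itself noisy. Our main result determines the optimal exponent of the error probability with respect to delay at all rates in an interval below capacity. It holds for every nondegenerate discrete memoryless forward channel and every discrete memoryless feedback channel of positive capacity. The exponent equals Sahai's uncertainty-focusing bound, which even perfect feedback cannot exceed. With unreliable feedback this was known for erasure-type channels. Our decoder stores evidence as an energy harvesting node stores energy, and our encoder reports errors by an unannounced sleep signal. We also show that feedback is worthwhile when its channel uses are taken from the forward link, and we obtain the exact high-rate exponent of an energy harvesting AWGN channel with noisy feedback.
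\end{abstract}

\section{Introduction}

Sensors and controllers produce data continuously, and a bit is useful only if it reaches the destination in time. The natural measure of such a link is the exponential rate at which the bit error probability decays with the permitted delay. An exponent of this kind also decides which moments of an unstable plant can be kept finite over the link (\cite{sm}).

Feedback has a large effect on this exponent. On a binary symmetric channel (BSC) without feedback it is at most the sphere-packing exponent, which vanishes quadratically as the rate $R$ approaches the capacity $C$ (\cite{pinsker}, \cite{sahai}). With perfect feedback it vanishes only linearly (\cite{sahai}). However, a real feedback link is noisy. The encoder is then unsure of what the decoder believes, and the decoder is unsure of which bits are being sent. Headers can resolve this, but any fixed share of the channel given to headers lowers the exponent. Sahai asked in \cite{unrel} whether the gains of perfect feedback survive when the feedback is unreliable. We answer this question for general discrete memoryless channels (DMCs).

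We first review what is known. The uncertainty-focusing upper bound was introduced in \cite{sahai}. It is attained there, with perfect feedback, for erasure channels and for symmetric channels of positive zero-error capacity. For other DMCs a smaller exponent is achieved in \cite{sahai}. Further schemes for the BSC with perfect feedback are in \cite{sjv} and \cite{lkj}. Streaming with a variable decoding time is studied in \cite{gk}.

The work closest to ours is \cite{unrel}. It attains the perfect-feedback exponent at high rates when both links are packet erasure channels, and notes an extension to channels of positive zero-undetected-error capacity. On such channels the receiver can be certain of what it has decoded. This is impossible on a BSC or an additive white Gaussian noise (AWGN) channel. Noisy feedback on the latter channels has been studied for block codes (\cite{by}, \cite{klw}) and for variable-length codes (\cite{ds}), whose exponents are different quantities. For energy harvesting transmitters, the capacity is found in \cite{rsv} and \cite{ou}, and finite blocklength bounds are given in \cite{fto} and \cite{ss}.

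Our code has a parallel in the treatment of an energy harvesting node by Rajesh, Sharma and Viswanath \cite{rsv}. There a random nonnegative income is stored in a buffer, spending is set just below the income, and a drift argument shows that the hard causal constraint costs nothing in the limit. Moreover, the node does not announce when it sleeps, so the ON--OFF pattern carries information in addition to the data. Our decoder stores \emph{evidence} in place of energy. Each possible value of a packet has a battery at the decoder, charged by the channel output, and a value can be accepted only when its battery is charged. The encoder reports a wrong acceptance by sending a sleep word, for which no channel uses are reserved. Since we want an exponent, the drift is measured by an exponential moment and not by a mean.

Several ingredients are borrowed. The queue of packets served in variable time is from \cite{sahai}. Protecting one special message at no cost in rate goes back to \cite{kud} and \cite{bnz}. Hashing over a noisy feedback link, together with an anytime code for synchronization, is used in \cite{ds}. Undoing steps after an error is familiar from interactive coding (\cite{schulman}). We also use the standard bounds for random block and tree codes (\cite{gallager}, \cite{forney}).

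Our main contribution is to show that any feedback DMC of positive capacity, however small, attains the focusing bound on an explicit interval of rates below capacity. One code does so for all delays simultaneously. We then show that the exponent remains linear in $C-R$ when the two directions share the slots. Finally we find the exact high-rate exponent when the links are Gaussian and are powered by harvested energy. We do not determine the exponent at low rates.

Section II sets up the model. Section III gives the upper bound and Section IV the main result. Section V treats a shared channel and Section VI the energy harvesting AWGN channel. Section VII has the conclusions. The proofs are in the appendices.

\section{Model and notation}

Time is slotted, logarithms are natural and rates are in nats per slot. The data are independent fair bits $B_1,B_2,\ldots$, and $B_i$ reaches the encoder at the start of slot $k_i=\lceil i\log 2/R\rceil$. In slot $k$ the encoder sends $X_k$ over a DMC $W$ of capacity $C$, and the decoder receives $Y_k$. In the same slot the decoder sends a symbol of its choice over a reverse DMC $W'$ with independent noise. Each terminal may use everything that it has observed so far. As in \cite{sahai}, the terminals may share randomness that is independent of the data and the noise. We use it to draw codebooks and hash functions.

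A code with delay $d$ produces an estimate $\hat B_i$ at the end of slot $k_i+d$. Let $p(d)$ be the infimum of $\sup_i\Pr[\hat B_i\ne B_i]$ over such codes. The \emph{fixed-delay reliability} is
\begin{equation}
E(R)=\limsup_{d\to\infty}-\frac1d\log p(d).
\end{equation}
We call $\alpha$ \emph{anytime achievable} if there are a single code and a constant $c$ with the following property. For all $k$ and $d$, the estimates held after slot $k$ of the bits that arrived by slot $k-d$ are all correct, except with probability at most $ce^{-\alpha d}$. This implies $E(R)\ge\alpha$.

For an input distribution $P$, Gallager's function is
\begin{equation}
E_0(\rho,P)=-\log\sum_y\Big[\sum_xP(x)W(y|x)^{\frac1{1+\rho}}\Big]^{1+\rho},\qquad E_0(\rho)=\max_PE_0(\rho,P).
\end{equation}
The function $E_0(\cdot,P)$ is analytic, concave and nondecreasing on $[0,\infty)$. It vanishes at $0$, where its slope is the mutual information $I(P)$ (\cite{gallager}, Section 5.6). The cutoff rate of the forward link is $R_0=E_0(1)$. The cutoff rate of the reverse link is denoted by $R_0'$, and it is positive whenever that link has positive capacity.

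The ratio $E_0(\rho)/\rho$ decreases continuously from $C$ to a limit $R_\infty$. We assume that $W$ is \emph{nondegenerate}, i.e., $R_\infty<C$. This fails only if some capacity achieving input makes the information density constant.

For $R>R_\infty$ we have
\begin{equation}
E_0(\rho,P)\ge\rho R\quad\Longrightarrow\quad E_0(\rho',P)>\rho'R\ \text{ for all } 0<\rho'<\rho. \label{strict}
\end{equation}
Otherwise concavity and analyticity would make $E_0(\cdot,P)$ linear with slope $R$, which would give $R_\infty\ge R$. Hence for $R_\infty<R<C$ the equation $E_0(\rho)=\rho R$ has a unique positive root $\rho_R$. The \emph{focusing bound} is
\begin{equation}
F(R)=\rho_RR=E_0(\rho_R). \label{focus}
\end{equation}
We denote by $P_R$ any input distribution that attains $E_0(\rho_R)$.

\section{Upper Bound for the Ideal System}

In the ideal system the encoder sees every past channel output. It can then simulate any reverse link, so a bound for this system applies to ours.

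{\bf Theorem 1}: For $R_\infty<R<C$ we have $E(R)\le F(R)$, even with perfect feedback.

{\bf Proof:} See Appendix A.
\vspace{0.2cm}

For symmetric channels this is Theorem 3.2 of \cite{sahai}. For other channels the bound there is expressed through the Haroutunian exponent and can be larger. We give a direct proof, which also extends to energy harvesting. Its tilted channel is the one used in Augustin's approach to sphere packing with feedback (\cite{nak}).

\section{Reliability with Noisy Feedback}

In this section we show that the ideal performance is attained with a noisy reverse link.

{\bf Theorem 2}: Let $R_\infty<R<C$ and suppose that
\begin{equation}
F(R)\le\tfrac16\min\{E_0(1,P_R),\,R_0'\}. \label{range}
\end{equation}
Then $E(R)=F(R)$, and every $\alpha<F(R)$ is anytime achievable. If the reverse link has positive capacity, then \eqref{range} holds for all $R$ in a nonempty interval $(R^*,C)$.

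{\bf Proof:} See Appendix B.
\vspace{0.2cm}

Thus noise in the feedback costs nothing at high rates. The reverse capacity may be far below $R$, in which case the encoder cannot even be told what has been decoded. For a symmetric forward channel $P_R$ can be taken uniform, and \eqref{range} becomes $F(R)\le\min\{R_0,R_0'\}/6$.

The code uses very little of the structure of the two links. We isolate what is needed, for use in later sections. Slots are grouped into \emph{frames} of length $n$. In each frame a link carries one \emph{word}, drawn from a distribution $\mu$, and the links act independently and identically from frame to frame. The receiver has a similarity measure $q$. On receiving $y$, it gives a word $c$ the \emph{score}
\begin{equation}
\xi(c)=-\log\mu\{c':q(c',y)\ge q(c,y)\}\ \ge 0. \label{score}
\end{equation}
A word drawn from $\mu$ independently of the transmission will be called \emph{unsent}. Conditionally on the sent word and on $y$, its score satisfies
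\begin{equation}
\Pr[\xi\ge x]\le e^{-x},\qquad \Ex\big[e^{\min(\xi,x)}\big]\le1+x\qquad(x\ge0). \label{unsent}
\end{equation}
The first inequality holds because $e^{-\xi}$ is a $p$-value, and the second follows by integration. The score plays the role of the energy harvested in a frame.

{\bf Lemma 1}: Let $0<\rho\le1$, $R_1>R$ and $g=e^{\rho nR_1}$. Suppose that for all large $n$ the scores $\xi$ and $\xi'$ of the words sent on the forward and reverse links satisfy
\begin{equation}
\Ex[e^{-\rho\xi}]\le g^{-1},\qquad \Ex[e^{-\xi}]\le g^{-6},\qquad \Ex[e^{-\xi'}]\le g^{-6}. \label{hyp}
\end{equation}
Then $\rho R$ is anytime achievable at rate $R$. The error bound holds for every data sequence.

{\bf Proof:} See Appendix B.
\vspace{0.2cm}

The first condition in \eqref{hyp} says that the income exceeds the spending in the sense of an exponential moment. The other two make misunderstandings rare enough to pay for their own repair. Each packet also wastes a few frames, which is negligible when a packet lasts for many frames.

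{\bf Example 1}

Let both links be BSCs with crossover probability $0.1$. Then $C\approx0.368$ and $R_0=R_0'\approx0.223$, so \eqref{range} requires $F(R)$ to be at most about $0.037$. At $R=0.3472$, which is $94\%$ of capacity, $\rho_R\approx0.1$ and $E(R)\approx0.035$. Without feedback the exponent is at most about $0.0005$.

We have not optimized the constant $1/6$, but some restriction on the rate is necessary. On a BSC with crossover probability $p$, block codes with three or more messages and perfect feedback have exponent at most $-\log[p^{1/3}(1-p)^{2/3}+p^{2/3}(1-p)^{1/3}]$ (\cite{berl}). The first two bits of a stream form such a code. This exponent is smaller than $F(0+)=-\log[2\sqrt{p(1-p)}]$.

\section{Achievable Exponent on a Shared Channel}

So far the reverse link has been free. Suppose now that each slot can be used in only one direction, according to a fixed schedule. For erasure channels it is shown in \cite{unrel} that feedback is still worthwhile. The next theorem gives a linear exponent for all DMCs.

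{\bf Theorem 3}: Let both links be DMCs of positive capacity that share the slots. There is a $c_0>0$ such that $c_0(C-R)$ is anytime achievable at every rate $R<C$ close enough to $C$.

{\bf Proof:} See Appendix C.
\vspace{0.2cm}

On a BSC, using every slot in the forward direction gives an exponent $O((C-R)^2)$. Giving up a small fraction of the slots therefore improves the exponent by a factor that is unbounded as $R\to C$.

\section{Energy Harvesting AWGN Channel}

We return to separate links and let the forward link be the channel of \cite{rsv} and \cite{ou}. Its output is $Y_k=X_k+N_k$, where the $N_k$ are independent $\mathcal N(0,1)$ variables. The transmitter harvests energy $A_k$ in slot $k$ and has an infinite buffer, which is initially empty. Thus
\begin{equation}
\sum_{i\le k}X_i^2\le\sum_{i\le k}A_i\quad\text{for all }k. \label{causal}
\end{equation}
The $A_k$ are independent, identically distributed, nonnegative and bounded, with $\Ex[A]>0$. They are independent of the data and the noise. The transmitter observes them causally and the receiver does not observe them. The capacity is $C=\frac12\log(1+\Ex[A])$.

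For this link we define
\begin{equation}
E_0(\rho)=\inf_{s>0}\Big\{e_\rho(s)-\log\Ex\big[e^{-\lambda_\rho(s)A}\big]\Big\}, \label{ehzero}
\end{equation}
where
\begin{equation*}
e_\rho(s)=\frac{1+\rho}2\log\frac{s+\rho}{1+\rho}-\frac12\log s,\qquad \lambda_\rho(s)=\frac{\rho}{2(s+\rho)}.
\end{equation*}
Again $R_0=E_0(1)$. The reverse link may be a DMC of positive capacity, or a second link of the present kind with its own independent harvester. In either case $R_0'$ is the value of its function $E_0$ at $1$.

{\bf Theorem 4}: For $0<R<C$ the equation $E_0(\rho)=\rho R$ has a unique positive root $\rho_R$. With $F(R)=\rho_RR$, we have $E(R)\le F(R)$ even with perfect feedback. If $F(R)\le\min\{R_0,R_0'\}/6$, then $E(R)=F(R)$ and every $\alpha<F(R)$ is anytime achievable. This condition holds for all $R$ close enough to $C$.

{\bf Proof:} See Appendix D.
\vspace{0.2cm}

The capacity depends on the harvesting process only through its mean, whereas the reliability depends on its Laplace transform. By Jensen's inequality, a constant harvest is best for a given mean. That case is the ordinary AWGN channel with a pathwise power constraint. The energy management policy that attains the exponent is simple: each frame spends what was harvested in the previous one.

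\section{Conclusions}

We have found the fixed-delay reliability with noisy feedback at high rates, for DMCs and for energy harvesting AWGN channels. It equals the focusing bound for every reverse link of positive capacity. The quality of that link affects only the interval of rates covered by the result. The reliability with noisy feedback at low rates remains open, as does attaining our exponents with bounded computation per slot.

\appendices

\section{Proof of Theorem 1}

Fix $\rho>\rho_R$, so that $\gamma=E_0(\rho)<\rho R$.

\emph{Change of measure:} Let $P$ attain $E_0(\rho)$, and put $\omega(y)=\sum_xP(x)W(y|x)^{1/(1+\rho)}$. Then $Q(y)=e^{\gamma}\omega(y)^{1+\rho}$ is a probability distribution. The optimality condition for $P$ (\cite{gallager}, Theorem 5.6.5) states that $\sum_yW(y|x)^{1/(1+\rho)}\omega(y)^\rho\ge e^{-\gamma}$ for every $x$. Equivalently,
\begin{equation*}
\zeta_x:=\sum_yW(y|x)^{\frac1{1+\rho}}Q(y)^{\frac\rho{1+\rho}}\ge e^{-\gamma/(1+\rho)}.
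\end{equation*}
Define the channel $V(y|x)=W(y|x)^{1/(1+\rho)}Q(y)^{\rho/(1+\rho)}/\zeta_x$.

Take any code with delay $d$ and perfect feedback, and let $\widetilde\Pr$ be its law when $W$ is replaced by $V$. Let $L_k$ be the log-likelihood ratio of $\widetilde\Pr$ to $\Pr$ up to slot $k$, and let
\begin{equation*}
S_k=\sum_{i\le k}\log\frac{V(Y_i|X_i)}{Q(Y_i)}.
\end{equation*}
Since $\log(V/W)+\rho\log(V/Q)=-(1+\rho)\log\zeta_x$, we have $\widetilde\Pr$-almost surely
\begin{equation}
L_k+\rho S_k\le k\gamma\quad\text{for all }k. \label{budget}
\end{equation}
Fix $\epsilon>0$ and let $T=\lceil(R+\epsilon+1)d/(R-\gamma/\rho)\rceil$. The increments of $S_k$ are bounded. Hence, uniformly over codes,
\begin{equation}
\widetilde\Pr[S_k-S_{k-1}<-\epsilon d\text{ for some }k\le T]\to0\quad\text{as }d\to\infty. \label{jump}
\end{equation}
The rest of the proof uses the channel only through \eqref{budget} and \eqref{jump}.

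\emph{A deadline is missed under $\widetilde\Pr$:} Let $\tau$ be the first $k$ with $S_k\le R(k-d)-\epsilon d$. Note that $\tau\ge1$. If $\tau>T$, then $S_T>T\gamma/\rho+d$, and \eqref{budget} gives $L_T<-\rho d$. Therefore $\widetilde\Pr[\tau>T]\le e^{-\rho d}$.

Let $\mathcal C_k$ be the event that all bits whose deadline is at most $k$ are decoded correctly. If the outputs were drawn from $Q$ independently of the inputs, $\mathcal C_k$ would have probability at most $2e^{-R(k-d)}$. The likelihood ratio of $\widetilde\Pr$ to that law is $e^{S_k}$. Hence
\begin{equation*}
\widetilde\Pr[\mathcal C_k,\ \tau=k]\le2e^{-\epsilon d}.
\end{equation*}
Let $\mathcal G$ be the event that $\tau\le T$, that $\mathcal C_\tau$ fails and that $S_\tau-S_{\tau-1}\ge-\epsilon d$. Since $T=O(d)$, we have $\widetilde\Pr[\mathcal G]\ge1/2$ for large $d$.

\emph{Return to the true channel:} On $\mathcal G$ we have $S_\tau\ge R(\tau-1-d)-2\epsilon d$. By \eqref{budget} and $\gamma<\rho R$, this gives $L_\tau\le\rho R(d+1)+2\rho\epsilon d$. The event $\mathcal G$ is determined at time $\tau$, so
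\begin{equation*}
\Pr[\mathcal G]\ge\tfrac12e^{-\rho R(d+1)-2\rho\epsilon d}.
\end{equation*}
On $\mathcal G$, one of the first $RT/\log2$ bits is wrong. The union bound now gives $E(R)\le\rho(R+2\epsilon)$. Let $\epsilon\downarrow0$ and $\rho\downarrow\rho_R$. \hfill$\blacksquare$

\section{Proofs of Lemma 1 and Theorem 2}

We first prove Lemma 1. Put
\begin{equation*}
\kappa=5+2nR_1+24(1+6\log g),
\end{equation*}
which grows linearly in $n$. Fix $n$ so large that \eqref{hyp} holds, $g\ge2$ and $2\kappa<e^{\rho n(R_1-R)}$. Then fix a power of two $M\ge2$ so large that $\ell=\log M$ satisfies $g^{3nR/\ell}\le2$.

Group the bits into packets $\theta_1,\theta_2,\ldots\in\{1,\ldots,M\}$ and write $\theta^j=\theta_1\cdots\theta_j$. We regard this sequence as fixed. By the end of frame $t$, the number of packets that have arrived is $J_t=\lfloor nRt/\ell\rfloor$.

\emph{Round} $t\ge1$ consists of a reverse transmission in frame $t+1$ and a forward transmission in frame $t+2$. After round $t$ the decoder holds a string $z_t$ of accepted packets, which is its current estimate. Bits beyond $z_t$ are estimated arbitrarily. The string $z_t$ is empty for $t\le0$, and its length $|z_t|$ changes by at most one per round. When the reverse transmission of round $t$ begins, the decoder knows $z_{t-2}$.

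\emph{Codebook Generation:} Let $H=\lceil g^2\rceil$ and $\mathcal M=\{-1,0,1\}\times\{1,\ldots,H\}$. For each round $t$, draw independently
\begin{itemize}
\item a forward word $c_t(v)$ for every finite string $v$ of packets, and one more forward word, called the \emph{sleep word};
\item a tag $f_t(v)$, uniform on $\{1,\ldots,H\}$, for every such string $v$;
\item a reverse word $c_t'(m_1,\ldots,m_t)$ for every sequence in $\mathcal M^t$.
\end{itemize}

\emph{Feedback:} In round $t$ the decoder forms
\begin{equation*}
m_t=\big(|z_{t-2}|-|z_{t-3}|,\ f_t(z_{t-2})\big)
\end{equation*}
and sends $c_t'(m_1,\ldots,m_t)$. The encoder truncates all reverse scores at $6\log g$. The \emph{total} of a sequence in $\mathcal M^t$ is the sum of the truncated scores of its $t$ words. The encoder selects a sequence with the largest total. Let $\hat\jmath$ be the sum of its first components and $\hat f$ its last tag. If the selection is right, then $\hat\jmath=|z_{t-2}|$ and $\hat f=f_t(z_{t-2})$.

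\emph{Encoding:} If $0\le\hat\jmath\le J_t$ and $f_t(\theta^{\hat\jmath})=\hat f$, the encoder sends $c_t(\theta^{\min(\hat\jmath+1,J_t)})$. Otherwise it sends the sleep word.

\emph{Decoding:} The decoder keeps a stack, initially empty, with two kinds of records. An \emph{accept record} is a symbol in $\{1,\ldots,M\}$. A \emph{harvest record} is a vector $(h_1,\ldots,h_M)\in[0,nR_1]^M$. The accept records, read from the bottom, form the string $z$.

The \emph{battery} $b_a$ of a symbol $a$ is the sum of $h_a$ over the harvest records above the topmost accept record, or over all harvest records if there is no accept record. The symbol $a$ is \emph{charged} if $e^{b_a}>\sum_{a'\ne a}e^{b_{a'}}$. At most one symbol is charged. A forward word is \emph{detected} if its score is at least $4\log g$.

Round $t$ is \emph{stale} if $z_{t-1}\ne z_{t-2}$, and the decoder ignores a stale round. In any other round it puts $z=z_{t-1}$ and follows the first rule below that applies.
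\begin{enumerate}
\item If the sleep word is detected, remove the top record, if there is one.
\item If $|z|=J_t$, do nothing.
\item If a symbol $a$ is charged and $c_t(za)$ is detected, push the accept record $a$.
\item Push the harvest record with $h_a=\min\{\xi(c_t(za)),nR_1\}$, $1\le a\le M$.
\end{enumerate}
These rules ensure that $|z_t|\le J_t$.

\vspace{0.2cm}
{\bf Analysis of error events}

Let $\mathcal F_t$ be generated by the codebooks, the tags and the channel randomness of rounds $1,\ldots,t$. The randomness of round $t$ is independent of $\mathcal F_{t-1}$. On each link, the index of the word sent in round $t$ is chosen independently of that link's words for round $t$. Hence \eqref{hyp} applies to the sent word and \eqref{unsent} to every other word. In particular, on the forward link,
\begin{equation}
\Pr[\text{a given unsent word is detected}]\le g^{-4},\qquad
\Pr[\text{the sent word is not detected}]\le g^{-2}. \label{detect}
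\end{equation}

\emph{Step 1: The reverse link.} Let $Z_t$ be the sum, over all wrong sequences in $\mathcal M^t$, of
\begin{equation*}
\exp(\text{total of the wrong sequence}-\text{total of the true sequence}),
\end{equation*}
and let $Z_0=0$. If the encoder selects a wrong sequence in round $t$, then $Z_t\ge1$.

Each sequence of length $t-1$ has $3H\le6g^2$ extensions, and the last word of a wrong sequence is unsent. The sent word satisfies $\Ex[e^{-\min(\xi',6\log g)}]\le2g^{-6}$. With \eqref{unsent} this gives
\begin{equation}
\Ex[Z_t\,|\,\mathcal F_{t-1}]\le12(1+6\log g)\,g^{-4}(1+Z_{t-1}). \label{rev}
\end{equation}

\emph{Step 2: A potential for the stack.} The $i$th accept record is \emph{wrong} if it differs from $\theta_i$. The \emph{sound part} of the stack consists of the records below the lowest wrong accept record. If there is no wrong accept record, the whole stack is sound and the decoder is \emph{on track}. Otherwise it is \emph{off track}.

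Let $j$ be the number of accept records in the sound part, and let $a^*=\theta_{j+1}$. With the batteries computed from the sound part alone, put
\begin{equation*}
\Phi=\sum_{a\ne a^*}e^{b_a-b_{a^*}},\qquad
\phi=\begin{cases}\Phi^\rho,&\Phi\ge1,\\ g^{-1},&\Phi<1.\end{cases}
\end{equation*}
Thus $\Phi<1$ exactly when $a^*$ is charged in the sound part. Also, $\phi=(M-1)^\rho$ when the sound part is empty or ends in an accept record.

Outside the sound part, count one for each harvest record and two for each accept record, and call the sum $u$. Let $\sigma=1$ if the next round is stale and $\sigma=0$ otherwise. Define
\begin{equation}
K=g^3(M-1)^\rho,\qquad \Lambda=\phi\,K^{-j}g^{u+\sigma}. \label{pot}
\end{equation}
Write $\Lambda_t$ and $j_t$ for the values after round $t$, and let $r=g\Lambda_t/\Lambda_{t-1}$. In a stale round $r=1$. In any other round $r$ is as follows.

\begin{center}
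\begin{tabular}{|l|c|c|}
\hline
Action & Starting on track & Starting off track\\
\hline
No change & $g$ & $g$\\
Push a harvest record & $\le g^3$ & $g^2$\\
Remove a harvest record & $\le g^3$ & $1$\\
Push an accept record & $1$ if it is $a^*$, otherwise $g^4$ & $g^4$\\
Remove an accept record & $g^4$ & $1$\\
\hline
\end{tabular}
\end{center}

To check the table, note that off track only $u$ and $\sigma$ change. The same is true when a wrong symbol is accepted on track. On track, one harvest record changes $\Phi^\rho$ by a factor between $g^{-1}$ and $g$, so it changes $\phi$ by a factor of at most $g^2$. Accepting $a^*$ takes $(\phi,j,\sigma)$ from $(g^{-1},j,0)$ to $((M-1)^\rho,j+1,1)$. Removing that record restores the stack on which it was pushed, and so takes $((M-1)^\rho,j+1,0)$ to $(g^{-1},j,1)$. In all cases
\begin{equation}
r\le g^4. \label{worst}
\end{equation}

\emph{Step 3: Drift when the feedback is understood.} Call round $t$ \emph{idle} if it is not stale, starts on track and has $|z_{t-1}|=J_t$. Let $r^\circ$ be the value that $r$ would take if the encoder were given the true feedback sequence in round $t$. We claim that in a round that is not idle,
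\begin{equation}
\Ex[r^\circ\,|\,\mathcal F_{t-1}]\le5+2nR_1. \label{drift}
\end{equation}
This is clear for a stale round. In any other round the feedback describes the current string $z=z_{t-1}=z_{t-2}$.

Suppose first that the decoder is off track. Then $z\ne\theta^{|z|}$, and the two tags agree with probability $1/H\le g^{-2}$. If they differ, the sleep word is sent. By \eqref{detect}, rule 1 is used except with probability at most $2g^{-2}$. Every word $c_t(za)$ is unsent, so rule 3 is used with probability at most $g^{-4}$. The table gives $\Ex[r^\circ|\mathcal F_{t-1}]\le1+2+1$.

Suppose next that the decoder is on track and $|z|<J_t$. Then $c_t(za^*)$ is sent. Rule 1 and the acceptance of a wrong symbol each have probability at most $g^{-4}$, so each contributes at most $1$ to the mean. The acceptance of $a^*$ also contributes at most $1$.

It remains to treat rule 4. Whether or not it is used, let
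\begin{equation*}
\Phi_+=e^{-h_{a^*}}\sum_{a\ne a^*}e^{b_a-b_{a^*}}e^{h_a}
\end{equation*}
be the value of $\Phi$ that it would produce, and let $\phi_+$ be the corresponding value of $\phi$. By \eqref{unsent}, Jensen's inequality and $\rho\le1$,
\begin{equation}
\Ex[\Phi_+^\rho\,|\,\mathcal F_{t-1},\text{ sent word, output}]\le(1+nR_1)\,\Phi^\rho e^{-\rho h_{a^*}}. \label{jensen}
\end{equation}
There are two cases.
\begin{itemize}
\item If $\Phi\ge1$, then $\Phi_+^\rho\ge g^{-1}$ and hence $\phi_+\le\Phi_+^\rho$. By \eqref{hyp}, $\Ex[e^{-\rho h_{a^*}}]\le2g^{-1}$. Under rule 4 we have $r^\circ=g\phi_+/\Phi^\rho$, so this rule contributes at most $2(1+nR_1)$.
\item If $\Phi<1$, then $a^*$ is charged and rule 4 is used only if the sent word is not detected. That event depends only on the sent word and the output, and it has probability at most $g^{-2}$. Under rule 4 we have $r^\circ=g^2\phi_+\le g^2(1+\Phi_+^\rho)$. By \eqref{jensen}, the contribution is at most $2+nR_1$.
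\end{itemize}
This proves \eqref{drift}.

\emph{Step 4: Combined drift.} If $Z_t<1$, the feedback is understood and $r=r^\circ$. Together with \eqref{worst}, this gives
\begin{equation*}
r(1+Z_t)\le r^\circ+2g^4Z_t.
\end{equation*}
Let $\Psi_t=\Lambda_t(1+Z_t)$. In a round that is not idle, \eqref{rev} and \eqref{drift} yield $\Ex[\Psi_t|\mathcal F_{t-1}]\le(\kappa/g)\Psi_{t-1}$.

In an idle round we use $r^\circ\le g^4$ instead, which adds at most $g^3\Lambda_{t-1}$ to this bound. Rule 4 has never been used at the length $|z|=J_t$, so the stack is empty or ends in an accept record. Hence $g^3\Lambda_{t-1}=K^{1-J_t}$. With $\beta=K^{nR/\ell}$ we therefore have, for all $t\ge1$,
\begin{equation*}
\Ex[\Psi_t]\le\frac\kappa g\,\Ex[\Psi_{t-1}]+K^2\beta^{-t}.
\end{equation*}
Our choice of $M$ gives $\beta\le2e^{\rho nR}$, and our choice of $n$ then gives $\kappa\beta/g<1$. It follows that $\beta^t\Ex[\Psi_t]$ is bounded. Since $\Psi_t\ge g^{-1}K^{-j_t}$, there is a constant $c_1$, independent of the data, such that
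\begin{equation*}
\Ex\big[K^{\,nRt/\ell-j_t}\big]\le c_1\quad\text{for all }t\ge0.
\end{equation*}
As $K\ge M^\rho=e^{\rho\ell}$, Markov's inequality gives
\begin{equation}
\Pr[\ell j_t\le nRt-x]\le c_1e^{-\rho x}\qquad(x\ge0). \label{tail}
\end{equation}

Let $k\ge d\ge3n$. After slot $k$, the number $t$ of completed rounds is at least $k/n-3$, and the first $j_t$ packets of the estimate are correct. If a bit that arrived by slot $k-d$ is wrong, then $\ell j_t<R(k-d)\le nRt-R(d-3n)$. By \eqref{tail}, this has probability at most $c_1e^{3\rho nR}e^{-\rho Rd}$. Delays below $3n$ are covered by enlarging the constant. This proves Lemma 1. \hfill$\blacksquare$

\vspace{0.2cm}
\emph{Proof of Theorem 2:} On a DMC take $\mu=P^n$ and $q(c,y)=W^n(y|c)$. For the sent word $c$ and any $\rho>0$,
\begin{equation*}
e^{-\xi(c)}\le\sum_{c'}P^n(c')\Big(\frac{W^n(y|c')}{W^n(y|c)}\Big)^{\frac1{1+\rho}}.
\end{equation*}
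Raising this to the power $\rho$ and averaging gives
\begin{equation}
\Ex[e^{-\rho\xi}]\le e^{-nE_0(\rho,P)}. \label{gal}
\end{equation}
Use $P_R$ on the forward link, and an input that attains $R_0'$ on the reverse link.

Condition \eqref{range} implies $E_0(\rho_R,P_R)<E_0(1,P_R)$, so $\rho_R<1$. Let $0<\rho<\rho_R$. By \eqref{strict} and \eqref{range}, there is an $R_1>R$ with
\begin{equation*}
\rho R_1<\min\{E_0(\rho,P_R),\ E_0(1,P_R)/6,\ R_0'/6\}.
\end{equation*}
Then \eqref{gal}, applied at $\rho$ and at $1$, gives \eqref{hyp}. Hence $\rho R$ is anytime achievable. Letting $\rho\uparrow\rho_R$ and using Theorem 1, we obtain $E(R)=F(R)$.

Finally, \eqref{strict} at $R=C$ shows that $E_0(\rho)<\rho C$ for every $\rho>0$. Thus $\rho_R\to0$ and $F(R)\to0$ as $R\uparrow C$. Also $I(P_R)\ge R$. The function $E_0(1,P)$ is continuous and positive on the compact set $\{P:I(P)\ge C/2\}$. So the right side of \eqref{range} stays bounded away from zero, and \eqref{range} holds near $C$. \hfill$\blacksquare$

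\section{Proof of Theorem 3}

Let $P$ achieve capacity, and choose $c_2\ge0$ with $E_0(\rho,P)\ge\rho C-c_2\rho^2$ on $[0,1]$. Put
\begin{equation*}
\rho=\frac{C-R}{2(c_2+7C^2/R_0')},\qquad \nu=\frac{7\rho C}{R_0'}.
\end{equation*}
Both tend to zero as $R\uparrow C$. In every frame give $\lceil\nu n\rceil$ slots to the reverse link and the rest to the forward link. By \eqref{gal}, the conditions \eqref{hyp} hold for some $R_1>R$ and all large $n$, provided that
\begin{equation*}
\rho R<\min\{(1-\nu)E_0(\rho,P),\ (1-\nu)E_0(1,P)/6,\ \nu R_0'/6\}.
\end{equation*}
For $R$ near $C$, the first term is at least $\rho(C-\nu C-c_2\rho)=\rho(C+R)/2$. The second is bounded away from zero, and the third equals $7\rho C/6$. Hence Lemma 1 applies, and $\rho R$ is at least a positive constant times $C-R$. \hfill$\blacksquare$

\section{Proof of Theorem 4}

\emph{A second form of $E_0$:} Let $W(\cdot|x)=\mathcal N(x,1)$ and $Q=\mathcal N(0,s)$. A Gaussian integral gives
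\begin{equation}
-(1+\rho)\log\int W(y|x)^{\frac1{1+\rho}}Q(y)^{\frac\rho{1+\rho}}\,dy=e_\rho(s)+\lambda_\rho(s)x^2. \label{gauss}
\end{equation}
The left side is the minimum of $D(V\|W(\cdot|x))+\rho D(V\|Q)$ over densities $V$. It is attained by the normalized integrand, which is
\begin{equation}
V(\cdot|x)=\mathcal N\Big(\frac{sx}{s+\rho},\ \frac{s(1+\rho)}{s+\rho}\Big). \label{tilt}
\end{equation}
Let $I_A$ be the Cram\'er rate function of $A$. For $p\ge0$, $v>0$ and real $m$, put
\begin{equation*}
\mathcal J(p,v,m)=I_A(p)+\frac{v-1-\log v}2+\frac{(m-\sqrt p)^2}2,\qquad
\iota(v,m)=\frac12\log\Big(1+\frac{(m^+)^2}v\Big).
\end{equation*}
We claim that
\begin{equation}
E_0(\rho)=\inf_{p,v,m}\{\mathcal J(p,v,m)+\rho\,\iota(v,m)\}. \label{primal}
\end{equation}
Replacing a negative $m$ by $0$ lowers the expression in braces, so we may assume $m\ge0$. Then
\begin{equation*}
\mathcal J=I_A(p)+D(\mathcal N(m,v)\|\mathcal N(\sqrt p,1)),\qquad \iota=\min_sD(\mathcal N(m,v)\|\mathcal N(0,s)).
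\end{equation*}
Minimize first over $(m,v)$, using \eqref{gauss} and \eqref{tilt}. Then minimize over $p$, using $\min_p\{I_A(p)+\lambda p\}=-\log\Ex[e^{-\lambda A}]$. The result is \eqref{ehzero}, which proves the claim.

By \eqref{primal}, $E_0$ is concave and nondecreasing, with $E_0(0)=0$. Taking $s=1$ in \eqref{ehzero} shows that $E_0\le\Ex[A]/2$. The function $\mathcal J$ has compact level sets and vanishes only at $(\Ex[A],1,\sqrt{\Ex[A]})$, where $\iota=C$. Hence $E_0(\rho)/\rho\to C$ as $\rho\downarrow0$. It follows that $R_0>0$, that $\rho_R$ exists and is unique, and that $E_0(\rho)-\rho R$ is positive on $(0,\rho_R)$ and negative beyond $\rho_R$.

Lowering $m$ slightly from the zero of $\mathcal J$ raises $\mathcal J$ quadratically and lowers $\iota$ linearly. Thus $E_0(\rho)<\rho C$ for $\rho>0$, and $F(R)\to0$ as $R\uparrow C$. This proves the last assertion of the theorem.

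\emph{Achievability:} Let $\mu$ be uniform on the unit sphere of $\mathbb R^n$, and let $q(c,y)$ be the inner product. If the energy harvested in the previous frame is $np_n$, the word $c$ is sent as $\sqrt{np_n}\,c$. This respects \eqref{causal}, and different rounds use independent harvests. Neither link transmits in frame 1. The receiver does not need to know $p_n$.

Let $\sqrt n\,m_n$ be the component of the output along $c$, and let $nv_n$ be the squared norm of the orthogonal component. The variables $p_n$, $v_n$ and $m_n-\sqrt{p_n}$ are independent. The last two are distributed as $\chi^2_{n-1}/n$ and $\mathcal N(0,1/n)$. By Cram\'er's theorem and the contraction principle, $(p_n,v_n,m_n)$ satisfies the large deviation principle with good rate function $\mathcal J$.

A spherical cap of half-angle $\psi\le\pi/2$ has $\mu$-measure at most $(\sin\psi)^{n-1}$. Hence the sent word has score $\xi\ge(n-1)\,\iota(v_n,m_n)$. The function $\iota$ is continuous and nonnegative, so Varadhan's lemma (\cite{dz}, Section 4.3) and \eqref{primal} give
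\begin{equation*}
\limsup_{n\to\infty}\frac1n\log\Ex[e^{-\rho\xi}]\le-E_0(\rho)\quad\text{for every }\rho>0.
\end{equation*}
The same bound applies to an energy harvesting reverse link, and \eqref{gal} applies to a discrete one.

Suppose that $F(R)\le\min\{R_0,R_0'\}/6$. Then $\rho_R<1$. For $0<\rho<\rho_R$, choose $R_1>R$ with $\rho R_1<\min\{E_0(\rho),R_0/6,R_0'/6\}$. Then \eqref{hyp} holds for all large $n$, and Lemma 1 shows that $\rho R$ is anytime achievable.

\emph{Converse Part:} Let $\rho>\rho_R$. Choose $s$ such that, with $\lambda=\lambda_\rho(s)$,
\begin{equation*}
\gamma:=e_\rho(s)-\log\Ex[e^{-\lambda A}]<\rho R.
\end{equation*}
Under $\widetilde\Pr$, let the channel be \eqref{tilt}, and weight the law of each $A_k$ by $e^{-\lambda A_k}/\Ex[e^{-\lambda A}]$. Define $L_k$ and $S_k$ as in Appendix A, with $Q=\mathcal N(0,s)$. The ratio $L_k$ now includes the harvests. By \eqref{gauss} and \eqref{causal},
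\begin{equation*}
L_k+\rho S_k=k\gamma+\lambda\sum_{i\le k}(X_i^2-A_i)\le k\gamma,
\end{equation*}
which is \eqref{budget}.

The density $Q$ is bounded, and the variance in \eqref{tilt} does not depend on $x$. Hence $S_k-S_{k-1}\ge-c_3-G_k^2/2$, where $c_3$ is a constant and $G_k$ is standard normal under $\widetilde\Pr$. A union bound over $k\le T=O(d)$ gives \eqref{jump}. The rest of Appendix A applies, with the weighted harvest law also used in the comparison law whose outputs are drawn from $Q$. Therefore $E(R)\le F(R)$. \hfill$\blacksquare$

\end{document}
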